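\documentclass[12pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsfonts,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{On the singular set of solutions to the Navier-Stokes equations under supercritical bounds on the pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that the negative part of the pressure of a suitable weak solution belongs to $L_l(L_s)$ with $1/s+1/l<1$. We prove that, at every time, the singular set has Hausdorff dimension less than one. For $2\leq l\leq\infty$, the dimension is at most $\max\{0,3-2s+2s/l\}$, which is the value suggested by scaling. The case $l=\infty$ answers a question of T.~Barker and W.~Wang \cite{BW}.
\end{abstract}

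\section{Introduction}

By the Caffarelli-Kohn-Nirenberg theorem \cite{CKN}, the singular set of a suitable weak solution to the three-dimensional Navier-Stokes equations has Hausdorff dimension at most one. Barker and Wang \cite{BW} asked which assumptions on the pressure $q$ lower this dimension. They consider the Cauchy problem at the first blow-up time $T$ and assume that $q\in L_l(0,T;L_s(\mathbb R^3))$. Put
$$\gamma=\frac3s+\frac2l-2.$$
If $\gamma=0$ and $l<\infty$, there are no singular points, by a theorem of Berselli and Galdi \cite{BG}. In the supercritical case $\gamma>0$, Theorem 1 of \cite{BW} bounds the dimension of the singular set by
\begin{equation}\label{bw}
s\gamma\quad\mbox{if }1<l<2,\qquad\qquad \max\Big\{l\gamma,\frac{3\gamma}{1+\gamma}\Big\}\quad\mbox{if }2\leq l<\infty .
\end{equation}
The second bound says nothing when $l\gamma\geq1$. In particular, it is left open in the final remarks of \cite{BW} whether $q\in L_\infty(0,T;L_s)$, with $s$ slightly less than $3/2$, lowers the dimension at all.

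We show that it does, for every $s>1$. More generally, we replace the second bound in (\ref{bw}) by $s\gamma$, which is strictly smaller for all $l>2$. Only the negative part $q_-=\max\{-q,0\}$ of the pressure has to be controlled. The result is local and holds at every time.

Let $\Omega$ be a domain in $\mathbb R^3$ and $Q_T=\Omega\times]0,T[$. We use the following class of solutions, see \cite{CKN}, \cite{Lin}, and \cite{LS}.

\begin{definition}\label{sws}
Functions $v$ and $q$ form a suitable weak solution in $Q_T$ if
$$v\in L_\infty(0,T;L_2(\Omega)),\qquad \nabla v\in L_2(Q_T),\qquad q\in L_{\frac32}(Q_T),$$
and the relations
\begin{equation}\label{nse}
\partial_tv+v\cdot\nabla v-\Delta v+\nabla q=0,\qquad {\rm div}\,v=0,
\end{equation}
\begin{equation}\label{lei}
(\partial_t-\Delta)|v|^2+2|\nabla v|^2+{\rm div}\big((|v|^2+2q)v\big)\leq0
\end{equation}
hold in $Q_T$ in the sense of distributions.
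\end{definition}

For $z_0=(x_0,t_0)$, let $Q(z_0,R)=B(x_0,R)\times]t_0-R^2,t_0[$. The point $z_0$ is regular if $v\in L_\infty(Q(z_0,R))$ for some $R>0$, and singular otherwise. The set
$$\Sigma(t_0)=\{x\in\Omega:\ (x,t_0)\mbox{ is singular}\}$$
is relatively closed in $\Omega$. Our assumption on the pressure is
\begin{equation}\label{ass}
q_-\in L_l(0,T;L_s(\Omega)),\qquad 1<s<\infty,\quad 1<l\leq\infty,\quad \frac1s+\frac1l<1.
\end{equation}
The last inequality is equivalent to $s\gamma<1$.

\begin{theorem}\label{main}
Let $v$ and $q$ be a suitable weak solution in $Q_T$ satisfying (\ref{ass}). Then, for every $t_0\in]0,T]$,
\begin{equation}\label{dim}
\dim_H\Sigma(t_0)\leq\max\{0,1-\sigma\},\qquad
\sigma=\frac{2\big(1-\frac1s-\frac1l\big)}{\frac1s+\max\big\{0,\frac2l-1\big\}}>0.
\end{equation}
In particular, if $2\leq l\leq\infty$ and $\gamma\geq0$, then
$$\dim_H\Sigma(t_0)\leq s\gamma=3-2s+\frac{2s}l.$$
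\end{theorem}

Thus $q_-\in L_\infty(0,T;L_s)$ with $1<s\leq3/2$ gives $\dim_H\Sigma(t_0)\leq3-2s$. Since the statement is local and $\sigma$ is continuous in $(1/s,1/l)$, the spaces in (\ref{ass}) may be replaced by weak Lebesgue spaces. For example, $q_-\in L_\infty(0,T;L^{3/2,\infty})$ gives dimension zero. The bound recorded in \cite{BW} for $q\in L_\infty(0,T;L^{3/2,\infty})$, based on \cite{B}, tends to one as the norm of $q$ grows.

In the setting of \cite{BW}, Theorem \ref{main} and the first bound in (\ref{bw}) together give the exponent $s\gamma$ in the whole range $0<s\gamma<1$. This is the exponent that scaling suggests: if $|q|\sim R^{-2}$ on $R^{-d}$ disjoint cylinders $Q((x_k,T),R)$, they contribute about $R^{\gamma-d/s}$ to the norm of $q$. We do not claim that the exponent is attained, and we do not estimate the Hausdorff measure in the borderline dimension. For $l<2$, our bound is weaker than that of \cite{BW}, but it needs only $q_-$.

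Theorem \ref{main} follows from a regularity criterion in which the radius $R$ and the length $\tau$ of the time interval vary independently. It involves the scale invariant quantities
$$U(R,\tau;z_0)=\frac1{R\tau}\int\limits_{t_0-\tau}^{t_0}\int\limits_{B(x_0,R)}|v|^2dxdt,\qquad
P(R,\tau;z_0)=\frac1{R\tau}\int\limits_{t_0-\tau}^{t_0}\int\limits_{B(x_0,R)}q_-\,dxdt.$$

\begin{pro}\label{crit}
Let $v$ and $q$ be a suitable weak solution in $Q(z_0,2R_0)$, and let
\begin{equation}\label{par}
0<\kappa<1,\qquad \frac12\leq\beta<1,\qquad \alpha>\kappa(2\beta-1).
\end{equation}
Suppose that, for every $\eta>0$, there is a number $N_\eta$ such that
\begin{equation}\label{hyp}
U(R,\tau;z_0)\leq N_\eta\tau^{-\eta}R^{-\kappa},\qquad
P(R,\tau;z_0)\leq N_\eta\tau^{-\eta}R^\alpha\Big(\frac{R^2}\tau\Big)^\beta
\end{equation}
whenever $0<\tau\leq R^2\leq R_0^2$. Then $z_0$ is a regular point.
\end{pro}

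The proof in \cite{BW} goes through higher integrability of the velocity. Ours uses the pressure equation, tested with radial functions at a fixed time. This idea is due to Seregin and \v Sver\'ak \cite{SS}, who proved with it that a lower bound on the pressure implies regularity. It shows that a weighted scaled energy is almost monotone in the radius. We alternate this inequality with a weighted energy estimate over short time intervals, of the kind used in \cite{BKT} and \cite{FL}. The intervals are short enough for the errors to be summable. They are also long enough for the dissipation and the tangential part of the velocity, both of which are controlled along the way, to force the scaled energy to zero.

\section{Proof of Theorem \ref{main}}

Suppose that (\ref{dim}) fails for some $t_0$. Choose $d$ with
$$\max\{0,1-\sigma\}<d<\min\{1,\dim_H\Sigma(t_0)\}.$$
By Frostman's lemma, see \cite[Theorem 8.8]{M}, there is a non-zero finite measure $\mu$, supported in a compact set $S\subset\Sigma(t_0)$, such that $\mu(B(y,R))\leq R^d$ for all $y$ and $R$. Fix $0<R_0\leq1$ so that $Q((x,t_0),2R_0)\subset Q_T$ for all $x\in S$. Put
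$$\kappa=1-d,\qquad \beta=\max\Big\{\frac12,\frac1l\Big\},\qquad \alpha=2\Big(1-\frac1s-\frac1l\Big)-\frac\kappa s.$$
The inequality $\kappa<\sigma$ is exactly the last condition in (\ref{par}).

In this section, constants $N$ do not depend on $R$ and $\tau$. The function $m_R(y)=\mu(B(y,R))$ is bounded by $R^d$ and has integral $NR^3$. Hence, with $s'=s/(s-1)$,
$$\|m_R\|_{L_{s'}}\leq NR^{3-\frac{3-d}s}=NR^{1+\alpha+\frac2l}.$$
Let $0<\tau\leq R^2\leq R_0^2$. By Fubini's theorem and H\"older's inequality,
$$\int U(R,\tau;(x,t_0))\,d\mu(x)=\frac1{R\tau}\int\limits_{t_0-\tau}^{t_0}\int\limits_\Omega|v|^2m_R\,dydt\leq NR^{-\kappa}$$
and
$$\int P(R,\tau;(x,t_0))\,d\mu(x)\leq\frac{\|m_R\|_{L_{s'}}}{R\tau}\int\limits_{t_0-\tau}^{t_0}\|q_-(\cdot,t)\|_{L_s(\Omega)}dt
\leq NR^\alpha\Big(\frac{R^2}\tau\Big)^{\frac1l}.$$
The exponent $1/l$ may be replaced by $\beta$, since $R^2\geq\tau$.

Put $R_j=2^{-j}R_0$. It follows that, for every $\eta>0$, the function
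$$\sum_{k=0}^\infty\sum_{j=0}^kR_k^{2\eta}\Big[R_j^\kappa\,U(R_j,R_k^2;(x,t_0))+R_j^{-\alpha}\Big(\frac{R_k}{R_j}\Big)^{2\beta}P(R_j,R_k^2;(x,t_0))\Big]$$
is $\mu$-integrable. So there is a point $x_0\in S$ at which this series converges for all rational $\eta>0$. Then (\ref{hyp}) holds at $z_0=(x_0,t_0)$ for $R=R_j$ and $\tau=R_k^2$, $j\leq k$. Rounding $R$ and $\sqrt\tau$ up to the nearest of the radii $R_j$, we get (\ref{hyp}) in general. By Proposition \ref{crit}, $z_0$ is regular, which contradicts $x_0\in\Sigma(t_0)$.

Finally, $1-\sigma=s\gamma$ if $l\geq2$. This proves the theorem.

\section{Proof of Proposition \ref{crit}}

After a translation and the Navier-Stokes scaling, which change only the numbers $N_\eta$, we may assume that $z_0=0$ and $R_0=1$. We may also assume that $\alpha\leq1$. We omit the centre from the notation, write $B=B(1)$, and denote by $[q]_R$ the mean value of $q(\cdot,t)$ over $B(R)$. Absolute constants are denoted by $c$. Constants $N$ may depend on the solution, on the exponents, and on $N_\eta$.

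We need the basic $\varepsilon$-regularity condition, see \cite{Lin} and \cite{LS}.

\begin{pro}\label{eps}
There is an absolute constant $\varepsilon_0>0$ such that, if a suitable weak solution in $Q(r)$ satisfies
$$\frac1{r^2}\int\limits_{Q(r)}\big(|v|^3+|q|^{\frac32}\big)dxdt<\varepsilon_0,$$
then $v\in L_\infty(Q(r/2))$.
\end{pro}

Fix a radial function $\chi\in C_0^\infty(B)$ with $0\leq\chi\leq1$ and $\chi=1$ in $B(1/2)$. Let
$$w_\varrho(x)=(\varrho^2+|x|^2)^{\frac12},\qquad \Phi_\varrho=\varrho^2w_\varrho^{-3},\qquad \varrho_n=2^{-n}.$$
For $n\geq2$ and $\varrho=\varrho_n$, define the following functions of time:
$$\Theta_n=\int\chi\Phi_\varrho|v|^2dx,\qquad E_n=\int\chi\Phi_\varrho|\nabla v|^2dx,\qquad G_n=\int\chi\varrho^2w_\varrho^{-5}|x\times v|^2dx,$$
$$\Pi_n=\int\limits_B\varrho^4w_\varrho^{-5}q_-\,dx+\varrho^2\int\limits_B(|v|^2+|q|)dx,\qquad
a_n=\sup_{\varrho\leq R\leq1}\frac\varrho{R^2}\int\limits_{B(R)}|v|^2dx.$$
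We also put
$$F=\int\limits_B\big(|v|^3+|q|^{\frac32}\big)dx\in L_1(-1,0).$$
Since $\Phi_{\varrho/2}\leq2\Phi_\varrho$ everywhere and $\Phi_\varrho\geq2^{-3/2}\varrho^{-1}$ in $B(\varrho)$, we have
\begin{equation}\label{rec}
E_{n+1}\leq2E_n,\qquad a_{n+1}\leq\max\Big\{\frac12a_n,\,6\Theta_n\Big\}.
\end{equation}

Almost every $t\in]-1,0[$ has the following properties. It is a Lebesgue point of all the functions $\Theta_n$. The field $v(\cdot,t)$ is divergence free and belongs to $W^1_2(B)$, and its norm in $L_2(B)$ does not exceed the essential supremum of these norms. Finally, $q(\cdot,t)\in L_{3/2}(B)$ and
\begin{equation}\label{press}
\int\big(v\otimes v:\nabla^2\psi+q\Delta\psi\big)dx=0\qquad\mbox{for all }\psi\in C_0^\infty(B).
\end{equation}
The last identity comes from testing (\ref{nse}) with gradients. From now on, only such times are considered. We use four lemmas, which are proved in Sections 4 and 5.

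\begin{lemma}\label{mono}
There is an absolute constant $c_0$ such that, for $n\geq3$,
$$\Theta_n(t)+c_0^{-1}G_n(t)\leq\Theta_{n-1}(t)+c_0\Pi_n(t).$$
\end{lemma}

\begin{lemma}\label{coer}
If $L\geq1$ and $L\varrho_n\leq1/4$, then
$$\Theta_n\leq c(L)\Big[G_n+(\varrho_n^2G_nE_n)^{\frac12}\Big]+\frac cLa_n,$$
where $c(L)$ depends only on $L$.
\end{lemma}

\begin{lemma}\label{cubic}
If $\varrho=\varrho_n\leq R\leq1/4$, then
$$\int\limits_{B(R)}\big(|v|^3+|q-[q]_R|^{\frac32}\big)dx\leq
c\Big[(a_nE_n)^{\frac34}R^{\frac{15}4}\varrho^{-\frac94}+\Big(\frac{a_nR}\varrho\Big)^{\frac32}+R^{\frac92}F\Big].$$
\end{lemma}

\begin{lemma}\label{ener}
There are an absolute constant $c_1\geq1$ and a number $N_0$, depending only on the solution, with the following property. If $K>0$, $n\geq2$, and $a_n\leq6K$ on $[t_*,0[$, then, for $t_*\leq t<0$,
$$\Theta_n(t)+\int\limits_{t_*}^tE_n\,dt'\leq\Theta_n(t_*)+c_1K(1+K^2)\frac{|t_*|}{\varrho_n^2}+N_0\varrho_n^2.$$
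\end{lemma}

\medskip\noindent{\it Step 1. Choice of times.}
By (\ref{par}), we can fix $\lambda<1$ and $\eta>0$ so that
\begin{equation}\label{lam}
\kappa+5\eta<\lambda,\qquad \alpha-5\eta>\lambda(2\beta-1)\geq0.
\end{equation}
Let $\delta=1/(32c_1)$, and let $m$ be a large integer, to be fixed at the end of this step. Constants $N$ do not depend on $m$. For $n\geq m$, put
$$K=\varrho_m^{-\lambda},\qquad k_n=n-m+1,\qquad \tau_n=\frac{\delta\varrho_n^2}{K^2k_n^2},\qquad I_n=\Big]-\tau_n,-\frac{\tau_n}2\Big[.$$
The interval $I_{n+1}$ lies to the right of $I_n$. If $\varrho_m\leq\delta/3$, then $\delta k_n^{-2}\geq\varrho_n$, and so $\tau_n\geq\varrho_n^5$ for all $n\geq m$. Let $n'\geq n$ be the largest integer with $\tau_n\leq\delta\varrho_{n'}^2$, and put
$$S_n=\sum_{j=n}^{n'}\Pi_j.$$
Denote by $\langle f\rangle_n$ the mean value of $f$ over $I_n$.

We split $B$ into dyadic shells and use (\ref{hyp}). For $2\leq j\leq m$, this gives
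$$\langle\Theta_j\rangle_m\leq c\sum_{i=0}^j\Big(\frac{\varrho_j}{\varrho_i}\Big)^2U(\varrho_i,\tau_m)\leq N\tau_m^{-\eta}\varrho_j^{-\kappa}.$$
Therefore,
\begin{equation}\label{init}
\sum_{j=2}^m\langle\Theta_j\rangle_m\leq N\varrho_m^{-\kappa-5\eta}.
\end{equation}
Next, let $n\leq j\leq n'$. Since $q\in L_{3/2}$ and $\alpha+2\beta<3$, we have
$$\langle\Pi_j\rangle_n\leq c\sum_{i=0}^j\Big(\frac{\varrho_j}{\varrho_i}\Big)^4P(\varrho_i,\tau_n)+N\varrho_j^2\tau_n^{-\frac23}
\leq N\tau_n^{-\eta}\varrho_j^\alpha\Big(\frac{\varrho_j^2}{\tau_n}\Big)^\beta+N\varrho_j^2\tau_n^{-\frac23}.$$
The right-hand side decreases geometrically in $j$. Hence
$$\langle S_n\rangle_n\leq Nk_n^2\big(\varrho_n^{\alpha-5\eta}K^{2\beta}+\varrho_n^{\frac23}K^{\frac43}\big),$$
and
\begin{equation}\label{sumS}
\sum_{n>m}\langle S_n\rangle_n\leq N\big(\varrho_m^{\alpha-5\eta}K^{2\beta}+\varrho_m^{\frac23}K^{\frac43}\big).
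\end{equation}
By (\ref{lam}), the right-hand sides of (\ref{init}) and (\ref{sumS}) are $o(K)$ as $m\to\infty$.

For $n>m$, Chebyshev's inequality provides a time $t_n\in I_n$ with
\begin{equation}\label{times}
S_n(t_n)\leq3\langle S_n\rangle_n,\qquad E_n(t_n)\leq3\langle E_n\rangle_n.
\end{equation}
In the same way, we choose $t_m\in I_m$ at which $\sum_{j=2}^m\Theta_j$ is at most twice its mean value. Now we fix $m$ so large that $N_0\leq K/8$, $a_2\leq6K$ on $]-1,0[$, and
\begin{equation}\label{start}
\max_{2\leq j\leq m}\Theta_j(t_m)\leq\frac K4,\qquad c_0\sum_{n>m}S_n(t_n)\leq\frac K4.
\end{equation}

\medskip\noindent{\it Step 2. The scaled energy stays bounded.}
Let $2\leq j\leq m$ and suppose that $a_j\leq6K$ on $[t_m,0[$. Lemma \ref{ener} gives
$$\Theta_j\leq\frac K4+\frac K{16}+\frac K8\leq K\qquad\mbox{on }[t_m,0[,$$
and then $a_{j+1}\leq6K$ there by (\ref{rec}). By induction, $a_m\leq6K$ on $[t_m,0[$.

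For $n\geq m$, put
$$X_n=\Theta_n(t_n),\qquad e_n=\frac K{16k_n^2}+N_0\varrho_n^2,$$
so that $\sum_{n\geq m}e_n\leq K/4$. We claim that, for all $n\geq m$,
\begin{equation}\label{ind}
a_n\leq6K\ \mbox{ on }[t_n,0[,\qquad X_n\leq\frac K4+\sum_{j=m}^{n-1}\big(e_j+c_0S_{j+1}(t_{j+1})\big).
\end{equation}
This holds for $n=m$. If it holds for some $n$, then Lemma \ref{ener} and (\ref{start}) give
\begin{equation}\label{fwd}
\Theta_n(t)+\int\limits_{t_n}^tE_n\,dt'\leq X_n+e_n\leq K,\qquad t_n\leq t<0.
\end{equation}
By (\ref{rec}), $a_{n+1}\leq6K$ on $[t_n,0[$. Taking $t=t_{n+1}$ in (\ref{fwd}) and applying Lemma \ref{mono} at this time, we find
\begin{equation}\label{step}
X_{n+1}+c_0^{-1}G_{n+1}(t_{n+1})+\int\limits_{t_n}^{t_{n+1}}E_n\,dt\leq X_n+e_n+c_0S_{n+1}(t_{n+1}).
\end{equation}
This proves (\ref{ind}) for $n+1$. Thus (\ref{ind})--(\ref{step}) hold for all $n\geq m$.

\medskip\noindent{\it Step 3. The scaled energy tends to zero.}
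The errors in (\ref{step}) are summable. So $X_n$ has a limit $X\geq0$, and
$$\sum_{n>m}G_n(t_n)<\infty,\qquad \sum_{n\geq m}\int\limits_{t_n}^{t_{n+1}}E_n\,dt<\infty.$$
Since $I_n\subset]t_{n-1},t_{n+1}[$ and $E_n\leq2E_{n-1}$, the integrals of $E_n$ over $I_n$ are summable as well. By (\ref{times}), $\sum\tau_nE_n(t_n)<\infty$, that is,
$$\sum_{n>m}k_n^{-2}\varrho_n^2E_n(t_n)<\infty.$$
The Cauchy-Schwarz inequality now gives
$$\sum_{n>m}\frac1{k_n}\big(\varrho_n^2G_n(t_n)E_n(t_n)\big)^{\frac12}<\infty.$$
But $\sum1/k_n=\infty$. Hence $\varrho_n^2G_n(t_n)E_n(t_n)\to0$ along a subsequence. Also, $G_n(t_n)\to0$. Applying Lemma \ref{coer} at the times $t_n$ along this subsequence, we get $X\leq cK/L$ for every $L\geq1$. Thus $X=0$.

Let $b_n$ be the supremum of $a_n$ over $[t_n,0[$. By (\ref{rec}) and (\ref{fwd}),
$$b_{n+1}\leq\max\Big\{\frac12b_n,\,6(X_n+e_n)\Big\},$$
and so $b_n\to0$.

\medskip\noindent{\it Step 4. Passage to a parabolic cylinder.}
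So far, smallness is known only on time intervals that are much shorter than $\varrho_n^2$. We therefore reduce the radius from $\varrho_n$ to $\varrho_{n'}$ at the fixed time $t_n$.

Let $0<\varepsilon\leq1$. For all sufficiently large $n$,
$$b_n\leq6\varepsilon,\qquad X_n+c_0S_n(t_n)\leq\frac\varepsilon2,\qquad N_0\varrho_n^2\leq\frac\varepsilon4.$$
By Lemma \ref{mono}, $\Theta_j(t_n)\leq\varepsilon/2$ for $n\leq j\leq n'$. For these $j$, we also have $|t_n|\leq\delta\varrho_j^2$. If $a_j\leq6\varepsilon$ on $[t_n,0[$, then Lemma \ref{ener}, with $\varepsilon$ in place of $K$, gives
$$\Theta_j(t)+\int\limits_{t_n}^tE_j\,dt'\leq\frac\varepsilon2+\frac\varepsilon{16}+\frac\varepsilon4\leq\varepsilon,\qquad t_n\leq t<0,$$
and so $a_{j+1}\leq6\varepsilon$ on $[t_n,0[$. By induction on $j$,
\begin{equation}\label{small}
a_{n'}\leq6\varepsilon\ \mbox{ on }[t_n,0[,\qquad \int\limits_{t_n}^0E_{n'}\,dt\leq\varepsilon.
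\end{equation}

Put $\varrho=\varrho_{n'}$ and $r=(\delta/8)^{1/2}\varrho$. By the choice of $n'$, we have $|t_n|>\tau_n/2>r^2$. We integrate the inequality of Lemma \ref{cubic}, with index $n'$ and $R=\varrho$, over $]-r^2,0[$. Using (\ref{small}) and H\"older's inequality, we obtain
$$\frac1{r^2}\int\limits_{Q(r)}\big(|v|^3+|q-[q]_\varrho|^{\frac32}\big)dxdt\leq c\varepsilon^{\frac32}+N\varrho^{\frac52}.$$
We choose first $\varepsilon$ and then $n$ so that the right-hand side is less than $\varepsilon_0$. The pair $v$ and $q-[q]_\varrho$ is a suitable weak solution, so the origin is regular by Proposition \ref{eps}. It remains to prove the four lemmas.

\section{Proofs of Lemmas \ref{mono} and \ref{coer}}

\begin{proof}[Proof of Lemma \ref{mono}]
Let $0<\varrho\leq1/4$, $w=w_\varrho$, and $\psi_\varrho=-\varrho^2w^{-1}$. Then $\nabla\psi_\varrho=\Phi_\varrho x$ and
$$\nabla^2\psi_\varrho=\Phi_\varrho I-3\varrho^2w^{-5}x\otimes x,\qquad \Delta\psi_\varrho=3\varrho^4w^{-5},\qquad
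\varrho\partial_\varrho\Phi_\varrho=-\Phi_\varrho+3\varrho^2w^{-5}|x|^2.$$
Since $(x\cdot v)^2=|x|^2|v|^2-|x\times v|^2$, it follows that
$$v\otimes v:\nabla^2\psi_\varrho=-\varrho\partial_\varrho\Phi_\varrho\,|v|^2+3\varrho^2w^{-5}|x\times v|^2.$$
We take $\psi=\chi\psi_\varrho$ in (\ref{press}). The derivatives of $\chi$ are supported in $\{|x|\geq1/2\}$, where $|\psi_\varrho|+|\nabla\psi_\varrho|\leq c\varrho^2$. Using $q\geq-q_-$, we get
\begin{align*}
\varrho\partial_\varrho\int\chi\Phi_\varrho|v|^2dx\geq{}&3\int\chi\varrho^2w^{-5}|x\times v|^2dx\\
&-3\int\limits_B\varrho^4w^{-5}q_-\,dx-c\varrho^2\int\limits_B(|v|^2+|q|)dx.
\end{align*}
For $\varrho_n\leq\varrho\leq\varrho_{n-1}$, each weight on the right is comparable with its value at $\varrho=\varrho_n$. Integration over this interval with respect to $d\varrho/\varrho$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{coer}]
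Put $\varrho=\varrho_n$. Since ${\rm div}\,v=0$, we have
$$-{\rm curl}\,(x\times v)=2v+x\cdot\nabla v.$$
Let $\zeta=\zeta(|x|)$ be smooth and non-increasing, equal to one in $B(L\varrho)$ and to zero outside $B(2L\varrho)$, with $|\zeta'|\leq c/(L\varrho)$. We multiply the identity by $\zeta v$ and integrate by parts on both sides:
$$\frac12\int(\zeta-|x|\zeta')|v|^2dx=-\int\zeta\,(x\times v)\cdot{\rm curl}\,v\,dx-\int\frac{\zeta'}{|x|}|x\times v|^2dx.$$
In $B(2L\varrho)$, we have $\chi=1$, and so
$$\int\limits_{B(2L\varrho)}|x\times v|^2dx\leq c(L)\varrho^3G_n,\qquad \int\limits_{B(2L\varrho)}|\nabla v|^2dx\leq c(L)\varrho E_n.$$
As $\zeta'\leq0$ and $\Phi_\varrho\leq1/\varrho$, we conclude that
$$\int\limits_{B(L\varrho)}\Phi_\varrho|v|^2dx\leq c(L)\Big[G_n+(\varrho^2G_nE_n)^{\frac12}\Big].$$
For the remaining part of $\Theta_n$, we sum over the shells of radii $R=2^kL\varrho$, $k\geq1$:
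$$\int\limits_{B\setminus B(L\varrho)}\Phi_\varrho|v|^2dx\leq c\sum_R\frac{\varrho^2}{R^3}\cdot\frac{a_nR^2}\varrho\leq\frac cLa_n.$$
The lemma follows.
\end{proof}

\section{Proofs of Lemmas \ref{cubic} and \ref{ener}}

In this section, $\varrho=\varrho_n$, $a=a_n(t)$, and $E=E_n(t)$.

\begin{proof}[Proof of Lemma \ref{cubic}]
Since $\varrho\leq R\leq1/4$, we have
$$\int\limits_{B(2R)}|v|^2dx\leq\frac{4aR^2}\varrho,\qquad \int\limits_{B(2R)}|\nabla v|^2dx\leq\frac{cR^3}{\varrho^2}E.$$
The multiplicative inequality
$$\|v\|^3_{L_3}\leq c\|v\|_{L_2}^{\frac32}\|\nabla v\|_{L_2}^{\frac32}+cR^{-\frac32}\|v\|_{L_2}^3$$
in the ball $B(2R)$ gives
\begin{equation}\label{gn}
\int\limits_{B(2R)}|v|^3dx\leq c(aE)^{\frac34}R^{\frac{15}4}\varrho^{-\frac94}+c\Big(\frac{aR}\varrho\Big)^{\frac32}.
\end{equation}

Let $\mathcal R_i$ be the Riesz transforms. In $B$, we write $q=q_1+q_2+h$, where
$$q_1=\mathcal R_i\mathcal R_j\big(1_{B(2R)}v_iv_j\big),\qquad q_2=\mathcal R_i\mathcal R_j\big(1_{B\setminus B(2R)}v_iv_j\big).$$
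By (\ref{press}), $h$ is harmonic in $B$. By the Calder\'on-Zygmund inequality, $\int|q_1|^{3/2}dx$ is bounded by a multiple of the left-hand side of (\ref{gn}), and $\int_B|h|^{3/2}dx\leq cF$. In $B(R)$, we therefore have $|\nabla h|\leq cF^{2/3}$, and also
$$|\nabla q_2|\leq c\int\limits_{B\setminus B(2R)}\frac{|v(y,t)|^2}{|y|^4}dy\leq\frac{ca}{\varrho R^2}.$$
Hence
$$\int\limits_{B(R)}|q_2+h-[q_2+h]_R|^{\frac32}dx\leq c\Big(\frac{aR}\varrho\Big)^{\frac32}+cR^{\frac92}F,$$
which completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{ener}]
Let $\varphi=\chi\Phi_\varrho$. Since $t_*$ and $t$ are Lebesgue points of $\Theta_n$, inequality (\ref{lei}) gives
\begin{equation}\label{two}
\Theta_n(t)+2\int\limits_{t_*}^tE_n\,dt'\leq\Theta_n(t_*)+\int\limits_{t_*}^t\int\limits_B\Big(|v|^2\Delta\varphi+(|v|^2+2q)v\cdot\nabla\varphi\Big)dxdt'.
\end{equation}
In $B$, we have $|\nabla\varphi|\leq c\varrho^2w_\varrho^{-4}$ and $|\Delta\varphi|\leq c\varrho^2w_\varrho^{-5}$. We estimate the inner integral at a fixed time. Split $B$ into the sets $A_\varrho=B(\varrho)$ and $A_R=B(R)\setminus B(R/2)$, where $R=2\varrho,4\varrho,\dots,1$. First,
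$$\int\limits_B|v|^2|\Delta\varphi|dx\leq c\sum_R\frac{\varrho^2}{R^5}\cdot\frac{aR^2}\varrho\leq\frac{ca}{\varrho^2}.$$

The function $\varphi$ is radial, and the flux of $v$ through any sphere centred at the origin is zero. Hence $\int_{A_R}v\cdot\nabla\varphi\,dx=0$, and on $A_R$ we may replace $q$ by $q-[q]_R$. For $R\leq1/4$, Young's inequality and Lemma \ref{cubic} give
$$\Big|\int\limits_{A_R}(|v|^2+2q)v\cdot\nabla\varphi\,dx\Big|\leq
c\Big[(aE)^{\frac34}(\varrho R)^{-\frac14}+a^{\frac32}\varrho^{\frac12}R^{-\frac52}+\varrho^2R^{\frac12}F\Big].$$
The set $B\setminus B(1/4)$ contributes at most $c\varrho^2F$. After summation over $R$, the inner integral in (\ref{two}) is bounded by
$$c(aE)^{\frac34}\varrho^{-\frac12}+\frac c{\varrho^2}\big(a+a^{\frac32}\big)+c\varrho^2F\leq E+\frac c{\varrho^2}(a+a^3)+c\varrho^2F.$$
The term $E$ is absorbed by the left-hand side of (\ref{two}). Since $a\leq6K$, the lemma follows with $N_0=c\int_{-1}^0F\,dt$.
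\end{proof}

\end{document}
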